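\documentclass[12pt]{amsart}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
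\newcommand{\Lie}{\mathcal{L}}
\newcommand{\chD}{\check{D}}
\newcommand{\Pish}{\Pi^\sharp}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title[Rigidity and obstructions for hamiltonian Lie algebroids]{Rigidity and obstructions for\\ hamiltonian Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamiltonian Lie algebroids were designed to explain coisotropic sets whose constraints have structure functions. We study which constraints they can explain. First, we show that a hamiltonian Lie algebroid over a symplectic manifold is, near a zero of its momentum section where the constraints are irredundant, the action Lie algebroid of an ordinary hamiltonian action. This holds at regular zeros in the smooth category, and at all reduced complete intersection singularities in the analytic category. Over a Poisson manifold we obtain a canonical flat connection along the symplectic leaves, for which Cabrera's bivector field on the dual bundle is Poisson and the momentum section is a Poisson map. Second, we show that redundant constraints do not suffice either: there is a compact coisotropic submanifold of a symplectic manifold that is not the clean zero locus of any hamiltonian Lie algebroid of any rank.
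\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The zero set of an equivariant momentum map is coisotropic. Many coisotropic sets, notably the constraint set of general relativity, are cut out by functions whose Poisson brackets involve structure functions in place of structure constants. Following the programme of \cite{BFW}, Blohmann and Weinstein \cite{BW} introduced hamiltonian Lie algebroids in order to explain these sets by a symmetry as well. Blohmann, Ronchi, and Weinstein \cite{BRW} carried the notion over to Poisson manifolds. In both settings, the clean zero locus of the momentum section is coisotropic. This paper is about the converse problem: which constraints, and which coisotropic submanifolds, arise in this way?

Let $A$ be a Lie algebroid of rank $r$ with anchor $\rho$ over a Poisson manifold $(M,\Pi)$. Let $D$ be a connection on $A$. We use the same letter for the dual connection and write $R$ for the curvature. The opposite $A$-connection on $TM$ and the $A$-torsion are
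\[
  \chD_a v=[\rho a,v]+\rho(D_va),\qquad
  T_A(a,b)=D_{\rho a}b-D_{\rho b}a-[a,b].
\]
A vector in the image of $\Pish:\alpha\mapsto\iota_\alpha\Pi$ will be called \textbf{leafwise}.

\begin{Definition}[\cite{BRW}]
Let $\mu\in\Gamma(A^*)$. The triple $(A,D,\mu)$ is \textbf{hamiltonian} if, for all sections $a$ and $b$,
\begin{itemize}
\item[(H1)] $\chD\Pi=0$,
\item[(H2)] $\rho a=\Pish\scal{D\mu}{a}$,
\item[(H3)] $(d_A\mu)(a,b)=\Pi(\scal{D\mu}{a},\scal{D\mu}{b})$.
\end{itemize}
It is \textbf{weakly hamiltonian} if (H1) and (H2) hold.
\end{Definition}

We denote the zero locus of $\mu$ by $Z$ and call the components of $\mu$ in a local frame the \emph{constraints}. The first case to understand is the one in which there are no more constraints than needed.

\begin{Definition}\label{def:irr}
Let $m\in Z$, and let $S$ be the symplectic leaf through $m$. The zero $m$ is \textbf{regular} if $\mu|_S$ is transverse to the zero section at $m$, or equivalently, if $\rho_m$ is injective. It is \textbf{irredundant} if one of the following holds:
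\begin{itemize}
\item[(a)] $m$ is regular;
\item[(b)] all data are real analytic, and the $r$ constraints generate a radical ideal of height $r$ in the ring of analytic germs on $S$ at $m$.
\end{itemize}
\end{Definition}

Condition (b) says that $Z\cap S$ is a reduced complete intersection. Equivalently, after complexification the regular zeros are dense in $Z\cap S$ near $m$. The zero locus may have several branches and non-isolated singularities.

\begin{Theorem}\label{thm:rigid}
Let $(A,D,\mu)$ be a hamiltonian Lie algebroid over a Poisson manifold $M$, and let $m$ be an irredundant zero of $\mu$. Near $m$ there is a connection $D^0$ on $A$, with curvature $R^0$ and $A$-torsion $T^0_A$, such that for all leafwise $v$ and $w$,
\begin{itemize}
\item[(F1)] $D^0_v\mu=D_v\mu$,
\item[(F2)] $R^0(v,w)=0$,
\item[(F3)] $D^0_vT^0_A=0$.
\end{itemize}
The germ at $m$ of the leafwise part of $D^0$ is determined by (F1) and (F2). In case (b), existence and uniqueness hold among analytic connections.

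If $M$ is symplectic, then near $m$ the Lie algebroid $A$ is the action Lie algebroid of a hamiltonian action of the Lie algebra $(A_m,-T_A)$, and $\mu$ is its equivariant momentum map.
\end{Theorem}

No compactness, properness, or semisimplicity is assumed. On a symplectic manifold, the theorem says that the structure functions of irredundant constraints coming from a hamiltonian Lie algebroid can always be made constant by a change of frame.

With redundant constraints one gets more. For instance, every closed embedded lagrangian submanifold is a zero locus (Example~\ref{ex:lag}). We say that a submanifold $C$ is the \textbf{clean zero locus} of a triple $(A,D,\mu)$, defined on a neighborhood of $C$, if $Z=C$ and $\ker D\mu=TC$ along $C$. Some such condition is needed, since every closed set is the zero set of a single hamiltonian. Our second result shows that the converse of the coisotropy theorem fails however many constraints are allowed.

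\begin{Theorem}\label{thm:obstruction}
There is a compact coisotropic submanifold $C$ of codimension $4$ in a symplectic manifold of dimension $20$ that is not the clean zero locus of any weakly hamiltonian Lie algebroid, of any rank, over any neighborhood of $C$.
\end{Theorem}

\begin{Remark}
At a regular zero in a symplectic manifold, first class constraints can be replaced locally by commuting ones \cite{HT}. This replacement is not unique and changes the anchor away from $Z$. Theorem~\ref{thm:rigid} keeps $A$ and $\mu$ and is canonical, so it globalizes along $Z$. At singular zeros it restricts the constraint ideal itself (Example~\ref{ex:ideal}). The relation between constraints and Lie algebroids was studied by Ikeda and Strobl \cite{IS}, and several unsuccessful attempts to extend the Lie algebroid of a constraint set off shell are discussed in \cite{BSW}. Our theorems are finite dimensional and do not by themselves decide the case of general relativity.
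\end{Remark}

\begin{Remark}
Flat connections with parallel $A$-torsion are the flat Cartan connections which, by Blaom \cite{Blaom}, characterize action Lie algebroids locally. Hirota and Ikeda \cite{HI} imposed an additional compatibility condition on $\mu$ in order to make it a Poisson map. Here the corresponding properties are deduced from the axioms.
\end{Remark}

\subsection{Summary of the paper}
In Section~\ref{sec:flat}, we prove Theorem~\ref{thm:rigid}. At regular zeros we use the linearization of Euler-like vector fields of Bursztyn, Lima, and Meinrenken \cite{BLM}. At singular zeros we need a Frobenius theorem with singularities, Proposition~\ref{prop:sing}. Malgrange's theorem \cite{Malgrange} does not apply directly, since the singular set of the Pfaffian system $D\mu$ may have codimension two. We work instead on a resolution of the deformation to the normal cone. The link between that deformation and Euler-like vector fields is due to Haj Saeedi Sadegh and Higson \cite{HH}, and the construction of first integrals on a resolution goes back to Mattei and Moussu \cite{MM}.

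In Section~\ref{sec:examples}, we globalize the theorem, interpret it in terms of Poisson structures on $A^*$, and give examples. One of them shows that the word ``radical'' cannot be dropped from Definition~\ref{def:irr}.

In Section~\ref{sec:obstruction}, we prove Theorem~\ref{thm:obstruction}. The isotropy of a weakly hamiltonian Lie algebroid along $C$ either yields an integrable complement to the characteristic foliation, or forces the holonomy of that foliation to be finite dimensional (Proposition~\ref{prop:formal}). We construct $C$ so that Bott's vanishing theorem \cite{Bott} excludes the first case and its holonomy excludes the second.

\section{Flat connections near the zero locus}\label{sec:flat}

\subsection{The axioms along the symplectic leaves}

The statements of this subsection and the next hold both in the smooth and in the holomorphic category. We write $V$ for the typical fibre of $A^*$.

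\begin{Lemma}\label{lem:H1}
Assume (H2). Then (H1) holds if and only if $R(v,w)\mu=0$ for all leafwise $v$ and $w$.
\end{Lemma}
\begin{proof}
Let $a$ be horizontal at $x$, and put $\gamma=\scal{D\mu}{a}$. At $x$ we have $\chD_a\Pi=\Lie_{\rho a}\Pi$ and $d\gamma=\scal{R\mu}{a}$. Since $\rho a=\Pish\gamma$, the function $(\Lie_{\rho a}\Pi)(\alpha,\beta)$ equals $d\gamma(\Pish\alpha,\Pish\beta)$ up to sign.
\end{proof}

Conditions (H2) and (H3) involve $D$ only through the leafwise derivatives of $\mu$. Therefore, if $(A,D,\mu)$ is hamiltonian and $D^0$ satisfies (F1) and (F2), then $(A,D^0,\mu)$ is hamiltonian too.

\begin{Lemma}\label{lem:Euler}
Let $B$ be a connected manifold, and let $W\subset B\times V$ be an open set whose fibres are convex and contain $0$. Let $\mu:W\to V$ be the projection. If $c:W\to V^*$ satisfies $\scal{\mu}{dc}=0$, then $c$ is constant.
\end{Lemma}
\begin{proof}
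The function $F=\scal{\mu}{c}$ satisfies $dF=\scal{d\mu}{c}$, so $c$ is its fibre derivative. The equation $F=\scal{\mu}{c}$ is then Euler's equation of degree one. Hence $F$ is linear on the fibres, and $c$ is a function on $B$. Since $\scal{\mu}{dc}$ vanishes for an open set of values of $\mu$, we get $dc=0$.
\end{proof}

\subsection{Regular zeros}

\begin{Proposition}\label{prop:reg}
Let $\mu$ be a section of a vector bundle $A^*$ with connection $D$ over a Poisson manifold. Assume that $R(v,w)\mu=0$ for leafwise $v,w$, and let $m$ be a regular zero. Then near $m$ there is a connection $D^0$ satisfying (F1) and (F2), and the germ of its leafwise part is unique. If $(A,D,\mu)$ is a hamiltonian Lie algebroid, then $D^0$ satisfies (F3).
\end{Proposition}
\begin{proof}
Near $m$, the set $Z$ is a submanifold, and the bundle map $\alpha\mapsto D_{\Pish\alpha}\mu$ from $T^*M$ to $A^*$ has a right inverse $j$. The vector field $E=\Pish j\mu$ vanishes on $Z$ and satisfies $D_E\mu=\mu$. In the equation
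\[
  E\cdot\scal{\mu}{a}=\scal{\mu}{a}+\scal{\mu}{D_Ea},
\]
the last term vanishes to second order on $Z$. So the linear approximation of $E$ is the Euler vector field of the normal bundle. By \cite[Lemma~2.4]{BLM}, $E$ is then the Euler vector field of a tubular neighborhood. (The proof there is a Moser argument, which applies without change to holomorphic germs.) Let $\kappa_t$ denote scalar multiplication in this neighborhood.

Trivialize $A^*$ over $Z$ near $m$, and extend the trivialization by parallel transport along the rays $t\mapsto\kappa_t(x)$. Then $D=d+\theta$ with $\iota_E\theta=0$. It follows that $E\cdot\mu=\mu$, so $\mu$ is linear on the fibres. We may thus work on $U=Z_0\times V_0$, where $Z_0\subset Z$ is open, $V_0\subset V$ is a ball, and $\mu$ is the projection. For all $t\in[0,1]$, the velocity of the ray is $\Pish j$ applied at $\kappa_t(x)$ to the vector $\mu(x)$. So each closed ray lies in one leaf, and every leaf $S$ of $U$ has the form $(S\cap Z_0)\times V_0$.

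Put $D^0=d+\kappa_0^*\theta$. Since $\Lie_E\theta=\iota_ER$, we have for $t>0$
\[
  \frac{d}{dt}(\kappa_t^*\theta)\mu=t^{-2}\kappa_t^*(\iota_ER\,\mu),
\]
which vanishes on each leaf. This proves (F1). Differentiating $R(v,w)\mu=0$ along a leaf at a point of $Z$ gives $R(v,w)D_u\mu=0$ for all leafwise $u$. By regularity, $R(v,w)=0$ there. Since $R^0=\kappa_0^*R$, this proves (F2).

Let $B$ be a small ball in $S\cap Z_0$. Over $B\times V_0$ there is a $D^0$-parallel frame $e_1,\dots,e_r$ of $A$, and in this frame we are in the situation of Lemma~\ref{lem:Euler}. Suppose that $D^1$ also satisfies (F1) and (F2), and shrink $U$ so that $D^1$ is defined on it. If $c$ is a $D^1$-parallel section over $B\times V_0$, then $\scal{\mu}{D^0c}=\scal{\mu}{D^1c}=0$ by (F1). By the lemma, $c$ is $D^0$-parallel. This proves uniqueness.

Finally, suppose that $(A,D,\mu)$ is hamiltonian. The anchor is leafwise, so $A$ restricts to $S$. Write $\mu_i=\scal{\mu}{e_i}$ and $[e_i,e_j]=c_{ij}^ke_k$. Conditions (H2) and (H3) become
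\begin{equation}\label{eq:frame}
  \rho e_i=\Pish d\mu_i,\qquad \{\mu_i,\mu_j\}=c_{ij}^k\mu_k.
\end{equation}
Since the anchor preserves brackets, $\Pish d\{\mu_i,\mu_j\}=c_{ij}^k\,\Pish d\mu_k$. Hence $\mu_k\,dc_{ij}^k=0$ on $B\times V_0$, and the $c_{ij}^k$ are constant by Lemma~\ref{lem:Euler}. As $T^0_A(e_i,e_j)=-[e_i,e_j]$, this is (F3).
\end{proof}

\subsection{Singular zeros on a symplectic manifold}

\begin{Proposition}\label{prop:sing}
Let $(S,0)$ be a germ of a holomorphic symplectic manifold. Let $D=d+\theta$ be a holomorphic connection on $S\times V$, and let $\mu:S\to V$ be holomorphic with $\mu(0)=0$ and $R\mu=0$. Assume that the regular zeros are dense in $Z$. Then there is a holomorphic germ $g:S\to GL(V)$ with
\begin{equation}\label{eq:gauge}
  d(g\mu)=g\,D\mu .
\end{equation}
In other words, the flat connection $D^0=g^{-1}\circ d\circ g$ satisfies $D^0\mu=D\mu$.
\end{Proposition}
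\begin{proof}
Let $n=\dim S$, so that $Z$ has pure dimension $d=n-r$. Consider
\[
  Y=\{(x,v,t)\in S\times V\times\bbC \mid \mu(x)=tv\}.
\]
Its part with $t\neq0$ is isomorphic to $S\times\bbC^*$. Its part with $t=0$ is $Z\times V$, of dimension $n$. So $Y$ is a complete intersection of dimension $n+1$, in which the first part is dense. It is singular only where $t=0$ and $x$ is a non-regular zero, which is a set of codimension at least two. By Serre's criterion, $Y$ is normal.

On $Y$ we have $tRv=R\mu=0$, hence $Rv=0$. Therefore, the $V$-valued form $\eta=dv+\theta v$ satisfies the integrability condition
\[
  d\eta=-\theta\wedge\eta .
\]

\emph{Step 1: a first integral at one point of $Y$.}
Over a neighborhood of a point of $\{0\}\times V\times\{0\}$, choose a resolution $\pi:\tilde Y\to Y$ such that $\calE=\pi^{-1}(\{0\}\times V\times\{0\})$ is a divisor with finitely many smooth components and normal crossings \cite{BM}. By Sard's theorem, there is a point $(0,v_0,0)$ in this neighborhood such that $v_0$ is a regular value of $v$ on each component of $\calE$ and on each intersection of components.

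Let $e\in\pi^{-1}(0,v_0,0)$, and let $\calE_e$ be the intersection of the components through $e$. Since $x=0$ on $\calE$, the form $\eta$ restricts to $dv$ on $\calE_e$ and on each component. In particular, $\eta$ has rank $r$ at $e$, so it defines a regular foliation near $e$. This foliation has a unique $V$-valued first integral $w$ that equals $v$ on $\calE_e$. On each component through $e$, the function $w$ is a function of the submersion $v$, and so it equals $v$ there too.

Thus, near each point of the compact fibre $\pi^{-1}(0,v_0,0)$, there is a unique first integral that equals $v$ on $\calE$. These glue on a neighborhood of the fibre. We obtain a holomorphic function $w$ and an invertible holomorphic matrix $G$ such that
\[
  dw=G\eta .
\]
Since $\pi$ is proper and $Y$ is normal, $w$ and $G$ descend to a neighborhood of $(0,v_0,0)$ in $Y$. They satisfy $w(0,v,0)=v$ and $G(0,v,0)=1$.

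\emph{Step 2: comparison with the regular zeros.}
Let $z$ be a regular zero close to $0$. By Proposition~\ref{prop:reg}, Equation~\eqref{eq:gauge} has a solution $g_z$ near $z$, which we may multiply by any constant invertible matrix. The equation says that $(dg_z-g_z\theta)\mu=0$. Dividing by $t$, we get $d(g_zv)=g_z\eta$ on $Y$. Hence $w=\Psi_z(g_zv)$ near $(z,v_0,0)$, for some local biholomorphism $\Psi_z$ of $V$. If $w(z,\cdot\,,0)$ is linear, then so is $\Psi_z$, and we can normalize $g_z$ so that
\begin{equation}\label{eq:compare}
  w=g_zv\quad\text{and}\quad G=g_z\qquad\text{near }(z,v_0,0).
\end{equation}

In each branch of $Z$, choose an analytic arc $c$ with $c(0)=0$ such that $c(\tau)$ is a regular zero for $\tau>0$. Let $P_\tau$ be parallel transport along $c$. The curve $(c(\tau),P_\tau v,0)$ is annihilated by $\eta$, so $w(c(\tau),P_\tau v,0)=v$ for small $\tau$ and for $v$ near $v_0$. Hence \eqref{eq:compare} holds at $z=c(\tau)$. It follows that $w(z,\cdot\,,0)$ is linear for $z$ in an open subset of the branch, and then for all $z$ by the identity theorem. So \eqref{eq:compare} holds at every regular zero close to $0$.

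\emph{Step 3: descent to $S$.}
Choose $y:(S,0)\to(\bbC^d,0)$ finite on $Z$. Then $(y,\mu):S\to\bbC^d\times V$ is a finite map between manifolds of equal dimension, hence flat. So the functions on $S$ form a free module over the functions of $(y,u)\in\bbC^d\times V$, with some basis $\epsilon_1,\dots,\epsilon_l$. The space $Y$ is the base change of $S$ along $u=tv$. We can therefore write, uniquely,
\[
  G=\sum_i\epsilon_i\,G_i(y,v,t),\qquad
  G_i=\sum_{j,\alpha}c_{i,j,\alpha}(y)\,t^j(v-v_0)^\alpha ,
\]
where the $G_i$ are holomorphic and bounded on a polydisc of some radius $\delta$.

Choose $y_*$ close to $0$ such that all zeros over $y_*$ are regular. By \eqref{eq:compare}, near $(y_*,v_0,0)$ each $G_i$ is a holomorphic function of $y$ and $tv$. So the coefficient of $t^j$ in $G_i$ is a homogeneous polynomial of degree $j$ in $v$. This holds for $y$ near $y_*$, and hence for all $y$. Comparing terms of top degree, this polynomial is $\sum_{|\alpha|=j}c_{i,j,\alpha}(y)v^\alpha$. Therefore $G_i=g_i(y,tv)$, where
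\[
  g_i(y,u)=\sum_\alpha c_{i,|\alpha|,\alpha}(y)\,u^\alpha .
\]
By Cauchy's estimates, this series converges on the polydisc $|u|<\delta^2$. Put $g=\sum_i\epsilon_i\,g_i(y,\mu)$. Then $G$ is the pullback of $g$, so $g(0)=1$. By \eqref{eq:compare}, $g$ agrees with some $g_z$ on a nonempty open subset of $S$. So \eqref{eq:gauge} holds on that subset, and hence everywhere.
\end{proof}

\subsection{Singular zeros on a Poisson manifold}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Case (a) follows from Lemma~\ref{lem:H1} and Proposition~\ref{prop:reg}. In case (b) we complexify. By the splitting theorem \cite{W83}, $M=S\times N$ near $m=(0,0)$, where $S$ is symplectic and the Poisson structure of $N$ vanishes at $0$. We call the submanifolds $S\times\{n\}$ slices.

Let $\Sigma\subset Z$ be the set of zeros at which $\mu$ is not transverse along the slice. By hypothesis, $\Sigma\cap S$ has dimension less than $d=\dim S-r$. If $m\notin\Sigma$, the holomorphic Proposition~\ref{prop:reg} gives $D^0$, so assume that $m\in\Sigma$. Every $z\in Z\setminus\Sigma$ is a regular zero, and we get a germ $D^z$ satisfying (F1)--(F3). By uniqueness, the restrictions of $D-D^z$ to the slices fit together. They define a holomorphic $\End(A^*)$-valued 1-form $\beta$ along the slices, near any compact subset of $Z\setminus\Sigma$.

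We first extend $\beta$ to $m$. As in Step~3 above, choose $y:S\to\bbC^d$ such that $\Phi=(y,\mu,n)$ is finite. After shrinking, $\Phi$ is proper over a polydisc with coordinates $(y,u,n)$, and $\Phi_*\calO_M$ is free with a basis $\epsilon_i$. The analytic set $\Phi(\Sigma)$ does not contain $\{u=n=0\}$. So, after a linear change of $y=(y_1,y')$, it misses a small circle
\[
  K=\{|y_1|=\varepsilon,\ y'=u=n=0\}.
\]
Near $\Phi^{-1}(K)$ write $\beta=\sum_i\epsilon_i\,\beta_i\circ\Phi$. The $\beta_i$ are holomorphic on the product of an annulus in $y_1$ and a polydisc in $(y',u,n)$.

Fix a small $n$. The zero locus in this slice is defined by $r$ equations and is finite over $\bbC^d$, so it has pure dimension $d$. Its intersection with $\Sigma$ has smaller dimension, because $\Phi(\Sigma)$ misses a neighborhood of $K$. Hence Proposition~\ref{prop:sing} applies at each of its points. By uniqueness at the regular zeros, the resulting flat connections glue, and they extend the restriction of $\beta$ to a neighborhood of the zero locus in the slice. So, for fixed $(y',n)$ and all sufficiently small $u$, the functions $\beta_i$ extend holomorphically to $|y_1|\le\varepsilon$. Their negative Laurent coefficients in $y_1$ vanish for these $u$, and hence identically.

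Thus $\beta$ extends to the preimage of a polydisc, which is a neighborhood of $m$. Each component of this preimage maps onto the polydisc. By the identity theorem, $\beta\mu=0$ and $D-\beta$ is flat along the slices throughout.

Next we treat the directions along $N$. On a product of balls around $m$, choose a holomorphic frame that is parallel for $D-\beta$ along the slices. Pick $z=(z_0,0)\in Z\setminus\Sigma$ in this product. By uniqueness on each slice, $D^z=d+\theta^z$ in this frame, where $\theta^z$ vanishes on the slices. Let $X$ be a hamiltonian vector field of $N$. Condition (F2), applied to $X$ and the coordinate vector fields of $S$, shows that $\theta^z(X)$ is constant on the slices. Put
\[
  D^0=d+\theta^z(z_0,n).
\]
This connection is defined on the product of the ball in $S$ with a smaller ball in $N$, and it has the same leafwise part as $D^z$ near $z$. So it satisfies (F1)--(F3) near $z$, and by the identity theorem also near $m$.

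Uniqueness follows in the same way from uniqueness near a regular zero. In particular, $D^0$ and its complex conjugate have the same leafwise part, so we may replace $D^0$ by its real part.

Finally, let $M$ be symplectic. In a $D^0$-parallel frame, \eqref{eq:frame} holds with constant $c_{ij}^k$. So $A$ is the action Lie algebroid of $(A_m,-T^0_A)$, with equivariant momentum map $\mu$. Differentiating $(D_v-D^0_v)\mu=0$ shows that $D_v=D^0_v$ at regular zeros. By continuity (in the complexification, in case (b)) this holds at $m$. Hence $T^0_A=T_A$ at $m$.
\end{proof}

\section{Consequences and examples}\label{sec:examples}

\subsection{A neighborhood of the zero locus}

\begin{Corollary}\label{cor:global}
Let $(A,D,\mu)$ be hamiltonian. Assume that all zeros of $\mu$ satisfy (a), or that all satisfy (b). Then there is a smooth connection $D^0$ satisfying (F1)--(F3) on a neighborhood $U$ of $Z$.

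If $M$ is symplectic, then over the universal cover of each component of $U$, the Lie algebroid $A$ becomes the action Lie algebroid of a hamiltonian action with momentum map $\mu$. The fundamental group acts on the Lie algebra by automorphisms.
\end{Corollary}
\begin{proof}
Patch the local connections by a locally finite partition of unity. By uniqueness, the result has the same leafwise part as one of them near each zero. For the second statement, take the Lie algebra of parallel sections on the cover.
\end{proof}

\begin{Corollary}\label{cor:group}
If $M$ is symplectic and all zeros are regular, then every compact simply connected leaf of the characteristic foliation of $Z$ is diffeomorphic to a Lie group.
\end{Corollary}
\begin{proof}
The anchors of the parallel sections over the leaf form a global frame of complete vector fields with constant structure coefficients.
\end{proof}

\subsection{The Poisson structure on $A^*$}

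Let $\Pi_A$ be the fibrewise linear Poisson structure on $A^*$, and let $\widehat\Pi$ be the horizontal lift of $\Pi$. Following a proposal of Cabrera, it is shown in \cite[Sec.~4]{BRW} that $\mu$ preserves the brackets of $\widehat\Pi+\Pi_A$. For a general connection, however, this bivector field need not be Poisson, and its two summands commute only under an additional condition. Near an irredundant zero locus, both properties can always be achieved.

\begin{Corollary}
In the situation of Corollary~\ref{cor:global}, let $\widehat\Pi$ be the horizontal lift by $D^0$. Then $\widehat\Pi$ and $\Pi_A$ are commuting Poisson structures on $A^*|_U$, and $\mu:(U,\Pi)\to(A^*|_U,\widehat\Pi+\Pi_A)$ is a Poisson map.
\end{Corollary}
\begin{proof}
Both bivector fields are tangent to $A^*|_S$ for every symplectic leaf $S$ of $U$, so the claims can be checked there. By (F2), (F3), and \eqref{eq:frame}, $A|_S$ is locally the action Lie algebroid of a hamiltonian action with the trivial connection. This case is \cite[Example~4.1]{BRW}.
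\end{proof}

\subsection{Examples}

The first example shows that Theorem~\ref{thm:rigid} rules out very simple systems of constraints.

\begin{Example}\label{ex:ideal}
On $\bbR^8$ with canonical pairs $(q_i,p_i)$, $i=1,2,3$, and $(c,c')$, let
\[
  \mu_1=c\,q_1p_1+q_2p_2,\qquad \mu_2=p_1p_3,\qquad\text{so that}\quad\{\mu_1,\mu_2\}=c\,\mu_2 .
\]
The complex zero set has three components of codimension two, and each is generically regular. So the ideal $I=(\mu_1,\mu_2)$ is radical of height two. At a point $x$ with $q=p=0$, both differentials vanish. Hence the Poisson bracket induces a Lie bracket on the plane $I/\frakm_xI$, where $\frakm_x$ is the maximal ideal. This bracket is abelian exactly when $c(x)=0$. Therefore $I$ has no pair of generators with constant structure coefficients near the origin. By Theorem~\ref{thm:rigid}, it is not the constraint ideal of any analytic hamiltonian Lie algebroid of rank two.
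\end{Example}

Next, Theorem~\ref{thm:rigid} fails for complete intersections that are not reduced.

\begin{Example}
On the trivial bundle of rank two over $\bbR^2$, take
\[
  \mu=\begin{pmatrix}x^2+y^2\\ y\end{pmatrix},\qquad
  \theta=\begin{pmatrix}-\frac12y^2& x^2y+\frac13y^3\\ 0&0\end{pmatrix}dx .
\]
Then $R\mu=0$. Pull these data back to $T^*\bbR^2$, define the anchor by (H2), and let the constant sections commute. The anchor is vertical, and we get a hamiltonian Lie algebroid.

Suppose that $D^0$ exists near the origin, even as a smooth connection. Restricting to $\bbR^2$, we get a solution $g$ of \eqref{eq:gauge} with $g(0)=1$. Substitute $x=s\sin\vartheta\cos\vartheta$ and $y=s\sin^2\vartheta$, for $0\le\vartheta\le\pi$. Then $\mu=yv$ with $v=(s,1)$, and
\[
  d(gv)=g(dv+\theta v),\qquad dv+\theta v=(ds+\alpha,\,0),\qquad
  \alpha=\bigl(\tfrac12x^2y-\tfrac16y^3\bigr)dx .
\]
So $gv$ is constant along the solutions $s(\vartheta)$ of $ds+\alpha=0$. Since $g=1$ at both ends, $s(\pi)=s(0)$. On the other hand, $s(\pi)-s(0)$ is given to leading order by minus the integral of $\alpha$ over the circle $x^2+y^2=sy$. By Stokes' theorem this integral is $\pm\pi s^4/32$, a contradiction.
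\end{Example}

Finally, redundant constraints do give new zero loci.

\begin{Example}\label{ex:lag}
For any manifold $L$, the jet Lie algebroid $J^1(TL)$ acts on $T^*L$ by cotangent lifts. Let $A$ be the action Lie algebroid, and define $\scal{\mu}{j^1X}=\scal{p}{X}$. We choose the sign of the symplectic form $\omega$ so that $X\mapsto\scal{p}{X}$ preserves brackets. Over a chart of $L$, this is the hamiltonian action of the Lie algebra of affine vector fields. In terms of $\gamma(a)=\iota_{\rho a}\omega$, the conditions on the connection are $D\mu=\gamma$ and $D\gamma=0$, which survive patching by a partition of unity. So $A$ is hamiltonian, with clean zero locus $L$.

By the lagrangian neighborhood theorem, every closed embedded lagrangian submanifold is therefore a clean zero locus. In contrast, Corollary~\ref{cor:group} shows that a compact simply connected one can be a regular zero locus only if it is a Lie group.
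\end{Example}

\section{A coisotropic submanifold that is not a clean zero locus}\label{sec:obstruction}

\subsection{The construction}

Let $S^1$ act on $\CP^2$ by rotating the last homogeneous coordinate. The fixed set consists of a line and a point $o$. Remove $2n$ small invariant balls centred on the line. Glue their boundaries in pairs by $(z,w)\mapsto(\bar z,w)$, where $z$ is a coordinate along the line and $w$ is a normal coordinate. We obtain a circle action on
\[
  L=\CP^2\,\#\,n(S^1\times S^3).
\]
The fundamental group $\Gamma$ of $L$ is free of rank $n$. Since $o$ is fixed, the action lifts to the universal cover $\tilde L$, where it commutes with $\Gamma$.

Let $P=S^{13}\to B=\CP^6$ be the Hopf bundle, and give $B$ the Fubini--Study form. Choose Darboux coordinates $(x_i,y_i)$ centred at a point $b_0\in B$. Choose functions $H_1,\dots,H_{80}$ on $B$ that agree near $b_0$ with $x_1^2y_1$, with $x_1^3y_1$, and with $78$ squares of linear forms that span the quadratic forms. Let $\Gamma$ act on $P$ by sending its generators to the following bundle automorphisms:
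\begin{itemize}
\item finitely many elements that generate a dense subgroup of $U(7)$;
\item lifts of the time-one hamiltonian flows of $H_1,\dots,H_{80}$.
\end{itemize}
This fixes the number $n\ge3$. Define
\[
  C=(\tilde L\times P)/(\Gamma\times S^1).
\]
This is a compact manifold of dimension $16$. The symplectic form of $B$ descends to a closed 2-form on $C$. Its kernel is tangent to a foliation $\calF$ of dimension $4$, whose leaves are the images of the sets $\tilde L\times\{p\}$. By Gotay's theorem \cite{Gotay}, $C$ is a coisotropic submanifold of a symplectic manifold $(M,\omega)$ of dimension $20$, with characteristic foliation $\calF$. For a lift $\tilde o$ of $o$, we identify $B$ with the transversal $(\{\tilde o\}\times P)/S^1\subset C$.

\begin{Lemma}\label{lem:C}
The foliation $\calF$ has the following properties.
\begin{itemize}
\item[(i)] Every leaf is dense.
\item[(ii)] Every leaf receives a smooth map from $S^2$ on which $w_2(T\calF)\neq0$.
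\item[(iii)] On no finite cover of $C$ does $T\calF$ have a subbundle of rank $1$, $2$, or $3$.
\item[(iv)] $T\calF$ has no integrable complement in $TC$.
\item[(v)] The holonomy group at $b_0$ contains the germs of the time-one flows of all $H_j$.
\end{itemize}
\end{Lemma}
\begin{proof}
The holonomy pseudogroup on $B$ is generated by $\Gamma$, which gives (i) and (v). For (ii), use a projective line in $\CP^2$ that misses the balls.

(iii) Since $P$ is $12$-connected, there is a $\Gamma$-equivariant map $\tilde L\to P$. Its graph defines a map $L\to C$ that pulls $T\calF$ back to $TL$. So it suffices to consider a connected cover $L'\to L$ of finite degree $k$, and we may assume that the subbundle is oriented. The manifold $L'$ is a connected sum of $k$ copies of $\CP^2$ and some copies of $S^1\times S^3$. Its intersection form is positive definite, its Pontryagin number is $3k$, and its Euler characteristic is $\chi=k(3-2n)\neq0$. This excludes subbundles of odd rank. If $TL'$ were a sum of two plane bundles with Euler classes $e_1$ and $e_2$, we would get
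\[
  2k(2n-3)=2|e_1e_2|\le e_1^2+e_2^2=3k ,
\]
which is false for $n\ge3$.

(iv) An integrable complement would define a foliation of codimension $4$ with normal bundle $T\calF$. By Bott's theorem \cite{Bott}, all real polynomials in the Pontryagin classes of $T\calF$ would then vanish in degrees greater than $8$. But $T\calF|_B$ is the sum of two copies of the Hopf line bundle or of its dual. So $p_1(T\calF)|_B=2\xi^2$ for a generator $\xi$ of $H^2(B)$, and $p_1^3\neq0$ in degree $12$.
\end{proof}

\subsection{The isotropy representation}

Suppose now that $C$ is the clean zero locus of a weakly hamiltonian Lie algebroid $(A,D,\mu)$. By (H2), $\rho(A_x)$ is the symplectic orthogonal of $T_xC$ for $x\in C$. That is, $\rho(A|_C)=T\calF$. Put
\[
  Q=TM|_C/T\calF,\qquad \nu=TC/T\calF\subset Q,\qquad N=Q/\nu\cong T^*\calF .
\]
The operators $\chD_a$ preserve $TC$ and $T\calF$. On $Q$ they are given by $[\rho a,\cdot\,]$, so they define a representation of $A|_C$. Since $\chD\omega=0$, their restriction to $TC\cong Q^*$ is the dual representation.

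Let $\frakg_x\subset\End(T_xC)$ be the image of the isotropy Lie algebra $\ker\rho_x$. It acts trivially on $\nu_x$, so it maps $T_xC$ into $T_x\calF$. Let $\frakh_x$ be its restriction to $T_x\calF$, and let $\fraku_x$ be the kernel of $\frakg_x\to\frakh_x$. In terms of the action on $Q_x$, the ideal $\fraku_x$ is a subspace of $\Hom(N_x,\nu_x)$.

\begin{Lemma}\label{lem:isotropy}
The spaces $\frakg_x$, $\frakh_x$, and $\fraku_x$ form vector bundles over $C$. The Lie algebra $\frakh_x$ acts irreducibly on $T_x\calF$. Its derived algebra is semisimple and has no nonzero invariants in $T_x\calF$.
\end{Lemma}
\begin{proof}
Parallel transport along $A$-paths shows that the pairs $(T_x\calF,\frakg_x)$ at points of one leaf are linearly isomorphic. The dimension of $\frakg_x$ is lower semicontinuous, so it is constant by Lemma~\ref{lem:C}(i). In a local frame of $TC$, the pair is then a smooth function of $x$ with values in a product of Grassmannians. Since all leaves are dense, its $GL_{16}(\bbR)$-orbit at any point lies in the closure of its orbit at any other point. These orbits are locally closed, so they coincide. Hence the structure group of $TC$ reduces to the stabilizer of one such pair, which proves the first claim.

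It also follows that the socles of the $\frakh_x$-modules $T_x\calF$ form a subbundle, and that their isotypic components form subbundles on a finite cover. By Lemma~\ref{lem:C}(iii), $T_x\calF$ is semisimple and isotypic. If it is not irreducible, it is the sum of two copies of a two-dimensional module.

A splitting $T\calF\to A|_C$ of the anchor turns $\chD$ into a connection on $T\calF$ along the leaves. This connection preserves $\frakh$, and its curvature takes values in $\frakh$. Pull it back to the sphere of Lemma~\ref{lem:C}(ii). By the Ambrose--Singer theorem, its holonomy group, which is connected, has Lie algebra contained in $\frakh_x$. In the reducible case, the pulled back bundle is thus the sum of two copies of a plane bundle. Then $w_2=0$, a contradiction.

So $\frakh_x$ is irreducible, and hence reductive. It is not abelian, since the dimension is $4$. The invariants of its derived algebra form a proper submodule, so they vanish.
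\end{proof}

\begin{Lemma}\label{lem:u}
The bundle $\fraku$ is not zero.
\end{Lemma}
\begin{proof}
Suppose that $\fraku=0$. Then $[\frakg,\frakg]\cong[\frakh,\frakh]$ is a bundle of semisimple Lie algebras. By complete reducibility and Lemma~\ref{lem:isotropy}, its invariants in $TC$ form a complement $G$ to $T\calF$. This complement is preserved by $\chD$.

For $a\in\Gamma(A|_C)$ and vector fields $u,v$ on $C$, the definition of $\chD$ and the Jacobi identity give
\begin{equation}\label{eq:second}
  \chD_a[u,v]-[\chD_au,v]-[u,\chD_av]
  =\chD_{D_va}u-\chD_{D_ua}v-\rho\bigl(R(u,v)a\bigr).
\end{equation}
By Lemma~\ref{lem:H1}, $R\mu=0$ on $M$. Differentiating this at a point of $C$ gives $\scal{D\mu}{R(u,v)a}=0$. So the last term of \eqref{eq:second} vanishes by (H2).

Now let $u$ and $v$ be sections of $G$, and let $a$ be a section of $\ker\rho|_C$ whose image lies in $[\frakg,\frakg]$. Then $\chD_au=\chD_av=0$, and \eqref{eq:second} shows that $\chD_a[u,v]$ lies in $G$. It also lies in $T\calF$, so it vanishes. Thus $[u,v]$ is a section of $G$. This contradicts Lemma~\ref{lem:C}(iv).
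\end{proof}

\subsection{Derivations of formal Lie algebroids}

This subsection is independent of the example. Let $\calO=\bbC[[s_1,\dots,s_l,p_1,\dots,p_k]]$, with maximal ideal $\frakm$, and let $I=(p_1,\dots,p_k)$. Let $\Der_I\calO$ denote the derivations that preserve $I$. Let $\calA$ be a formal Lie algebroid, that is, a Lie--Rinehart algebra that is free of finite rank $r$ over $\calO$. Assume that $\rho(\calA)\subset I\Der\calO$.

A derivation of $\calA$ is a derivation $\delta$ of the bracket, together with a symbol $\sigma\in\Der\calO$, such that $\delta(Fa)=F\delta a+\sigma(F)a$ and $\rho(\delta a)=[\sigma,\rho a]$. Let $\frakd$ be the Lie algebra of derivations whose symbols preserve $\frakm$ and $I$. Each of them induces a formal vector field on $\calO/I$.

\begin{Proposition}\label{prop:formal}
Assume that
\begin{itemize}
\item[(1)] the image of $\calA$ in $\mathfrak{gl}(I/\frakm I)$ is not solvable, and
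\item[(2)] $I\Der_I\calO\subset\rho(\calA)+I^2\Der\calO$.
\end{itemize}
Then the image of $\frakd$ in $\Der(\calO/I)$ has dimension at most $k+l+r^2$.
\end{Proposition}
\begin{proof}
\emph{Step 1: linearization of a copy of $\mathfrak{sl}_2$.}
This step is the usual formal Levi argument (cf.~\cite{W00}). The Lie algebra $\calA$ is the inverse limit of the finite dimensional Lie algebras $\calA/\frakm^j\calA$. By (1) and Levi's theorem, it contains a subalgebra $\fraks\cong\mathfrak{sl}_2$ that acts nontrivially on $I/\frakm I$. By complete reducibility, we can choose the coordinates so that the $s_i$ are $\fraks$-invariant and the $p_i$ span an $\fraks$-submodule of $I$. We can also write $\calA=\calO\otimes E$ for a finite dimensional $\fraks$-submodule $E$.

Now $\calO$ and $\calA$ are direct products of finite dimensional $\fraks$-modules, so $H^1(\fraks,\calA)=0$. Inner derivations induce zero on $\calO/I$. It therefore suffices to consider those $\delta\in\frakd$ with $\delta(\fraks)=0$.

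\emph{Step 2: weights.}
Let $h\in\fraks$ be the standard Cartan element, and let $f\in\fraks$ be the element that lowers weights by $2$. We may take the $p_i$ to be weight vectors. Let $w\ge1$ be their largest weight. Denote those of weight $w$ by $u_i$ and the others by $z_i$, and let $\fraka$ be the ideal generated by the $z_i$. Inspecting monomials, we see that
\begin{equation}\label{eq:weights}
  \text{an element of $I^j$ of weight less than $jw$ lies in $\fraka$.}
\end{equation}
This has three consequences.
\begin{itemize}
\item[(A)] $\rho(f)\calO\subset\fraka$. Indeed, $\rho(f)s_i=0$, and $\rho(f)p_i\in I$ has weight less than $w$.
\item[(B)] If $\eta\in E$ and $[f,\eta]=0$, then $\rho(\eta)s_i\in\fraka$. Indeed, such an $\eta$ is a sum of vectors of weight at most $0$, and $\rho(\eta)s_i\in I$.
\item[(C)] There are $a_1,\dots,a_l\in\calA$ of weight $w$ with $\rho(a_j)\fraka\subset\fraka$ and $\rho(a_j)s_i\equiv\delta_{ij}u_1$ modulo $\fraka$. Indeed, by (2) there is an $a_j$ with $\rho(a_j)\equiv u_1\partial_{s_j}$ modulo $I^2\Der\calO$, and we may replace it by its component of weight $w$. Then $\rho(a_j)z_i$ and $\rho(a_j)s_i-\delta_{ij}u_1$ lie in $I^2$ and have weight less than $2w$.
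\end{itemize}

Let $\calO'\subset\calO$ and $\calA'=\calO'\otimes E\subset\calA$ consist of the finite sums of weight vectors. Modulo $\fraka$, an element of $\calO'$ is a polynomial in $u$ with coefficients in $\bbC[[s]]$. So we can evaluate at the point $s=0$, $z=0$, $u=(1,0,\dots,0)$. This gives maps $\ev:\calO'\to\bbC$ and $\ev:\calA'\to E$.

A derivation $\delta$ with $\delta(\fraks)=0$ preserves weights, and so does its symbol $\sigma$. Impose the $k+l+r^2$ linear conditions that $\ev\circ\sigma$ vanish on the coordinates and that $\ev\circ\delta$ vanish on $E$. By the chain rule and the Leibniz rule, they imply
\begin{equation}\label{eq:vanish}
  \ev\circ\sigma=0\ \text{ on }\calO',\qquad \ev\circ\delta=0\ \text{ on }\calA' .
\end{equation}
It remains to show that \eqref{eq:vanish} forces the induced vector field $X=\sum X_i(s)\partial_{s_i}$ to vanish.

\emph{Step 3: propagation along a formal flow.}
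Let $c\in\bbC^l$ and $a=\sum c_ja_j$. Consider the automorphisms $\Phi=\exp(\epsilon\ad a)$ of $\calA'[[\epsilon]]$ and $\varphi=\exp(\epsilon\rho a)$ of $\calO'[[\epsilon]]$. Since $[\delta,\ad a]=\ad(\delta a)$, we have
\[
  \Phi^{-1}\delta\Phi=\delta+\ad b,\qquad
  \varphi^{-1}\sigma\varphi=\sigma+\rho b,\qquad
  b=\sum_{j\ge1}\frac{\epsilon^j}{j!}(-\ad a)^{j-1}\delta a .
\]
Put $\ev_\epsilon=\ev\circ\varphi:\calO'[[\epsilon]]\to\bbC[[\epsilon]]$, and apply it to sections coefficientwise in a basis of $E$. By (C), $\ev_\epsilon$ vanishes on $\fraka\cap\calO'$, and $\ev_\epsilon(s_i)=c_i\epsilon+O(\epsilon^2)$.

Since $\delta f=0$, we get $\ev(\Phi[b,f])=\ev(\delta\Phi f)=0$ from \eqref{eq:vanish}. The map $\Phi$ is $\varphi$-semilinear and is the identity modulo $\epsilon$, so this means that $\ev_\epsilon[b,f]=0$. By (A), the element $\ev_\epsilon(b)\in E[[\epsilon]]$ is annihilated by $\ad f$. By (B), it follows that $\ev_\epsilon(\rho(b)s_i)=0$. Therefore
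\[
  \ev_\epsilon(\sigma s_i)=\ev_\epsilon\bigl((\sigma+\rho b)s_i\bigr)=\ev(\sigma\varphi s_i)=0 .
\]
The element $\sigma s_i-X_i(s)$ of $I$ has weight $0$, so it lies in $\fraka$ by \eqref{eq:weights}. Hence $X_i$ vanishes along a formal curve of the form $c\epsilon+O(\epsilon^2)$. If $X_i$ were nonzero, its homogeneous part of lowest degree would vanish at $c$. Since $c$ is arbitrary, $X=0$.
\end{proof}

\subsection{The holonomy obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
We keep the assumption that $C$ is the clean zero locus of $(A,D,\mu)$. Let $W\subset M$ be a small submanifold through $b_0$, complementary to $T_{b_0}\calF$, such that $W\cap C$ is a neighborhood of $b_0$ in $B$. Then $A_W=\rho^{-1}(TW)$ is a Lie algebroid over $W$ whose anchor vanishes on $W\cap C$. At a point $x\in W\cap C$, the linear part of this anchor is, up to sign, the action of $\ker\rho_x$ on $T_xW\cong Q_x$. Taking Taylor series at $b_0$ gives a formal Lie algebroid $\calA$ over $\calO=\bbR[[s,p]]$, where $I=(p)$ is the ideal of $W\cap C$. Define $\frakd$ as before.

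Every holonomy germ of $\calF$ at $b_0$ is induced by an automorphism of the germ of $A_W$ (cf.~\cite{Fernandes}). Indeed, flows of sections of $A$ are Lie algebroid automorphisms that preserve $C$ and each leaf of $\calF$. A composition of such flows carries $b_0$ around the given loop. We then return to $W$ by the projection in a local splitting $A\cong T\bbR^4\times A_W$.

By Lemma~\ref{lem:C}(v), there is thus an automorphism $\Psi_j$ of $\calA$ that preserves $I$ and induces on $\calO/I$ the time-one flow of $X_{H_j}$. This flow is unipotent on every jet space, since the linear part of $X_{H_j}$ is nilpotent. The product, module structure, bracket, and anchor all descend to the finite dimensional spaces $\calO/\frakm^i\oplus\calA/\frakm^i\calA$. The automorphisms of these structures that preserve the image of $I$ form algebraic groups, so the logarithm of the unipotent part of $\Psi_j$ is a derivation of each of them. In the limit, we get an element of $\frakd$ that induces $X_{H_j}$. Hence the image of $\frakd$ in $\Der(\calO/I)$ contains all $X_{H_j}$. Since
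\[
  \{x_1^2y_1,\,x_1^iy_1\}=(2-i)\,x_1^{i+1}y_1 ,
\]
this image is infinite dimensional. It also contains the linear vector fields $\mathfrak{sp}(\nu_{b_0})$.

The linear parts of the symbols of $\frakd$ act on $Q_{b_0}$. They preserve $\nu_{b_0}$ and normalize the action of $\frakg_{b_0}$. So their image in $\mathfrak{gl}(\nu_{b_0})\oplus\mathfrak{gl}(N_{b_0})$ preserves $\fraku_{b_0}\subset N_{b_0}^*\otimes\nu_{b_0}$. By Levi's theorem, this image contains a copy of $\mathfrak{sp}(\nu_{b_0})$ that acts on $\nu_{b_0}$ in the standard way. That copy is simple of dimension $78$, so it acts trivially on the four-dimensional space $N_{b_0}$. As $\nu_{b_0}$ is absolutely irreducible, it follows that
\[
  \fraku_{b_0}=N'\otimes\nu_{b_0}
\]
for a subspace $N'\subset N_{b_0}^*\cong T_{b_0}\calF$. This subspace is $\frakh_{b_0}$-invariant because $\fraku_{b_0}$ is an ideal, and it is nonzero by Lemma~\ref{lem:u}. By Lemma~\ref{lem:isotropy}, it is all of $N_{b_0}^*$. Since $\fraku$ has constant rank, $\fraku=\Hom(N,\nu)$ over all of $C$.

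Consequently, for all $i$ and $j$ there is a section of $A_W$ whose anchor equals $p_i\partial_{s_j}$ up to terms that vanish to second order along $W\cap C$. So the complexification of $\calA$ satisfies hypothesis (2) of Proposition~\ref{prop:formal}. It satisfies hypothesis (1) because $\frakh_{b_0}$ is not solvable, by Lemma~\ref{lem:isotropy}. The proposition says that the image of $\frakd$ in $\Der(\calO/I)$ is finite dimensional. This is a contradiction.
\end{proof}

\end{document}
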